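\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
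\theoremstyle{remark}
\newtheorem{set-up}[theorem]{Set-up}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{theorem}
\setlist[enumerate]{label=\textup{(\thetheorem.\arabic*)}}

\begin{document}

\title[Hodge norms and birational isotriviality]
{Hodge norms and birational isotriviality of smooth families over special bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Taji's theorem that a smooth projective family of
varieties with good minimal models is birationally isotrivial if its base is
special. The moduli space and the comparison of logarithmic Higgs sheaves in the
original argument are replaced by an $L^2$ estimate on a single fiber. For an
arbitrary base, the proof produces a Bogomolov sheaf whose degree is the
variation of the family.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

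The conjectures of Shafarevich and Viehweg, now theorems, say that a smooth
family of canonically polarized manifolds can have maximal variation only over a
base of log-general type. Campana \cite{Cam11} predicted more: over a special
base such a family cannot vary at all. Taji proved this in \cite{Taj16} and then
extended it to all fibers with good minimal models. The purpose of this paper is
to give a short proof of the latter result.

\begin{theorem}[birational isotriviality, {\cite[Thm.~1.1]{Taj20}}]\label{thm:iso}
Let $f\colon U\to V$ be a smooth projective morphism with connected fibers
between smooth quasi-projective varieties. Assume that the fibers admit good
minimal models and that $V$ is special. Then $\Var(f)=0$.
\end{theorem}

We work over $\bC$, and $(B,D)$ denotes a smooth projective compactification of
$V$ with simple normal crossing (snc) boundary. An invertible subsheaf
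$\sL\subseteq\Omega^p_B(\log D)$ with $\kappa(\sL)\geq p\geq 1$ is a
\emph{Bogomolov sheaf} of degree $p$, and $V$ is \emph{special} if there is none.
A \emph{closed field of definition} of $f$ is an algebraically closed field
$\Lambda$, with $\bC\subseteq\Lambda\subseteq\overline{\bC(V)}$, such that the
geometric generic fiber of $f$ is birational to the base change of a
$\Lambda$-variety. The \emph{variation} $\Var(f)$ is the least transcendence
degree of such a field.

Theorem~\ref{thm:iso} is known to imply the conjecture of Kebekus and Kov\'acs
\cite[Conj.~1.6]{KK08} for these families; see \cite[Sect.~5]{Taj21}. We deduce it
from the following statement, which also contains \cite[Thm.~1.3]{Taj20}, because
$\Omega^p_B(\log D)$ embeds in $\Omega^1_B(\log D)^{\otimes p}$.

\begin{theorem}[Bogomolov sheaves from variation]\label{thm:sheaves}
Let $f\colon U\to V$ be a smooth projective morphism with connected fibers
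between smooth quasi-projective varieties. Assume that the fibers admit good
minimal models and that $p:=\Var(f)>0$. Then $\Omega^p_B(\log D)$ has an
invertible subsheaf $\sL$ with $\kappa(\sL)\geq p$.
\end{theorem}

The difficulty is that positivity and smoothness are properties of two different
families. Positivity comes from a family of maximal variation over a
$p$-dimensional base, whose discriminant we do not control. That family is
related to the smooth family $f$ only by a birational map, after a base change.
In \cite{Taj20} the two are connected by constructing a moduli space of polarized
good minimal models and then comparing several logarithmic Higgs sheaves through
the birational map.

We compare numbers instead of sheaves. Let $\sigma$ be a root of a relative
pluricanonical form, regarded as a top-degree form on the fibers of a cyclic
cover, and let $\theta$ be the Higgs field of the cover. The Hodge norms
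$\|\theta_\xi^k\sigma\|$ are given by the intersection pairing, so they are
birational invariants. We show that
\begin{equation}
\|\theta_\xi^k\sigma\|\leq\bigl(c\,\sup|\mu_\xi|\bigr)^k\,\|\sigma\|,\tag{$*$}
\end{equation}
where $\mu_\xi$ is a Kodaira--Spencer form of the family \emph{below} the cover
and $c$ depends only on the dimension of the fibers. The factor in front of
$\|\sigma\|$ involves neither the cover nor the pluricanonical form. We may
therefore construct $\sigma$ on the family of maximal variation and estimate it
on $f$. The bound is locally uniform on all of $V$, although the two families are
compared only over a dense open set.

Section~\ref{sect:Hodge} proves $(*)$ and Section~\ref{sect:root} constructs
$\sigma$. In Section~\ref{sect:main} the last nonzero iterate $\theta^k\sigma$
shows that an orbifold cotangent bundle is big, and the theorems follow.

Apart from classical material, we quote two results: Kawamata's theorem on
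variation (Theorem~\ref{thm:Kawamata}) and the criterion of Campana and P\u{a}un
for general type (Theorem~\ref{thm:CP}). Both are also inputs to \cite{Taj20}.
The first has no smoothness hypothesis, and the second does not concern families.
We do not use a moduli functor, a relative minimal model program, canonical
extensions of Hodge bundles, tame harmonic bundles or Hodge modules. The case of
maximal variation, which \cite{Taj20} takes from \cite{PS17}, is covered by the
same argument. The moduli theorem \cite[Thm.~1.4]{Taj20} is bypassed and is not
reproved.

\subsection{Notes on earlier work}
For canonically polarized fibers, Viehweg's conjecture follows from the work of
Viehweg--Zuo \cite{VZ02} and Campana--P\u{a}un \cite{CP19}. Popa and Schnell
\cite{PS17} extended it to fibers with good minimal models.
Theorem~\ref{thm:iso} was proved for canonically polarized fibers by
Jabbusch--Kebekus \cite{JK11} when $\dim V\leq3$ and by Taji \cite{Taj16} in all
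dimensions, and for fibers of general type by Wei--Wu \cite{WW20}; see also
Amerik--Campana \cite{AC18}. The inequalities in the recent preprints
\cite{Ope26a,Ope26b} combine to give $\Var(f)\leq\kappa(B,K_B+D)$ when the fibers
and $(B,D)$ have nonnegative Kodaira dimension. This bound alone does not give
Theorem~\ref{thm:iso}, since a special variety can have any logarithmic Kodaira
dimension less than its dimension.

Much of our argument is borrowed. Fiber powers and determinant sections are
Viehweg's \cite{Vie83}. Iterating Kodaira--Spencer maps goes back to Kov\'acs
\cite{Kov96}. The cyclic cover, the compatibility of its Higgs field with the
Kodaira--Spencer map of the original family, and the use of the negativity of
$\ker\theta$ are due to Viehweg and Zuo \cite{Zuo00,VZ01,VZ02}. Finsler metrics
built from $\theta^k\sigma$ appear in \cite{VZ03} and in work of Deng
\cite{Den22}. Inequality $(*)$ is a pointwise form of the Viehweg--Zuo principle
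that the discriminant of the cover creates no new poles; for a sheaf-theoretic
version on all birational models of the base see \cite[Sect.~3]{Ope26b}.
Brunebarbe and Cadorel \cite{BC20} used curvature in place of the theory of
degenerations to prove bigness of logarithmic cotangent bundles. The passage
through the orbifold base follows \cite{Cam04,JK11,Taj16}. Our contribution is
$(*)$ and its use to pass between birational families.

\section{Hodge norms of iterated Kodaira--Spencer maps}\label{sect:Hodge}

\subsection{Hodge theoretic setup}
We write $TS$ for the holomorphic tangent bundle of a manifold $S$.

\begin{set-up}\label{setup:Hodge}
Let $S$ be a smooth quasi-projective variety and $h\colon Y\to S$ a smooth
projective morphism of pure relative dimension $N$. We allow $Y$ and the fibers
to be disconnected. Put $\sE^q=R^qh_*\Omega^{N-q}_{Y/S}$. For $\xi\in T_tS$, the
Higgs field $\theta_\xi\colon\sE^q_t\to\sE^{q+1}_t$ is, up to sign, cup product
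and contraction with the Kodaira--Spencer class of $\xi$. The operators
$\theta_\xi$ commute with each other. For $\alpha\in\sE^q_t=H^{N-q,q}(Y_t)$ set
\[
\|\alpha\|^2=\Bigl|\int_{Y_t}\alpha\wedge\overline\alpha\,\Bigr| .
\]
Both $\theta$ and $\|\cdot\|$ are compatible with base change, and with pullback
by a fiberwise birational morphism of smooth projective families.

Let $\sE^q_\prim\subseteq\sE^q$ be the primitive part for a relative
polarization. Then $\sE^0_\prim=\sE^0$, the Higgs field preserves primitive
classes, and $\|\cdot\|$ is the Hodge metric on $\sE^q_\prim$. On primitive
classes, $\|\cdot\|^2$ is additive over the components of $Y_t$.
\end{set-up}

We need two classical facts about the Hodge metric.

\begin{theorem}[Griffiths, Griffiths--Schmid]\label{thm:Griffiths}
In Set-up~\ref{setup:Hodge} the following hold.
\begin{enumerate}
\item\label{item:psh} Let $\alpha$ be a holomorphic section of the pullback of
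$\sE^q_\prim$ by a holomorphic map from a complex manifold to $S$. If the values
of $\alpha$ are killed by all the $\theta_\xi$, then $\log\|\alpha\|$ is
plurisubharmonic.
\item\label{item:Schwarz} The operator norm of $\theta_{\phi'(0)}$ on primitive
classes is bounded uniformly over all holomorphic maps $\phi$ from the unit disc
to $S$.
\end{enumerate}
\end{theorem}

The first follows from the curvature formula
$\langle\Theta(\xi,\bar\xi)\alpha,\alpha\rangle
=\|\theta_\xi\alpha\|^2-\|\theta_\xi^*\alpha\|^2$ of \cite[Thm.~5.2]{Gri70}. The
second is the Schwarz lemma for period maps; see \cite[Thm.~9.1]{GS69} and
\cite[Sect.~3]{Sch73}.

\subsection{The estimate on a fiber}

\begin{lemma}\label{lem:fiber}
In Set-up~\ref{setup:Hodge}, let $W\to S$ be another smooth projective morphism
of relative dimension $N$, and let $\psi\colon Y\to W$ be an $S$-morphism. Fix
$t\in S$, $\xi\in T_tS$, a K\"ahler form $\omega$ on $W_t$, and a form
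$\mu\in A^{0,1}(W_t,TW_t)$ representing the Kodaira--Spencer class of $W\to S$ at
$\xi$. If $\sigma\in H^0(Y_t,\Omega^N_{Y_t})$ is the image of a section
$\sigma_0\in H^0(Y_t,\psi^*\Omega^N_{W_t})$, then
\[
\|\theta_\xi^k\sigma\|\leq\bigl(c\,\sup_{W_t}|\mu|_\omega\bigr)^k\,\|\sigma\|
\qquad\text{for all }k\geq0,
\]
where $c$ depends only on $N$.
\end{lemma}

\begin{proof}
The differential of $\psi$ maps the relative tangent sequence of $Y$ to the
pullback of that of $W$. Hence it sends the Kodaira--Spencer class of $Y\to S$ at
$\xi$ to $\psi^*[\mu]\in H^1(Y_t,\psi^*TW_t)$. The natural maps
$j\colon\psi^*\Omega^i_{W_t}\to\Omega^i_{Y_t}$ satisfy
$v\ctr j(\beta)=j(d\psi(v)\ctr\beta)$ for $v\in TY_t$. By induction on $k$, the
Dolbeault class $\theta^k_\xi\sigma$ is therefore represented, up to sign, by the
smooth $\bar\partial$-closed form
\[
\alpha=j\bigl((\psi^*\mu\ctr{})^k\sigma_0\bigr)\in A^{N-k,k}(Y_t).
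\]
At a point $y$, this form is the pullback by $d\psi_y$ of a covector at $\psi(y)$
of norm at most $M^k|\sigma_0(y)|_\omega$. Here $M=c\sup|\mu|_\omega$, and $c$
bounds the norm of the contraction pairing in dimension $N$.

Choose a K\"ahler form $\omega'$ on $Y_t$ and put
$\omega_\varepsilon=\psi^*\omega+\varepsilon\omega'$ for $\varepsilon>0$. This is
a K\"ahler form for which $d\psi$ has norm at most one. Thus
$|\alpha|_{\omega_\varepsilon}\leq M^k|\sigma_0|_\omega$ everywhere. The harmonic
representative $\alpha_\varepsilon$ of the class of $\alpha$ minimizes the $L^2$
norm, so
\[
\|\theta^k_\xi\sigma\|^2
=\Bigl|\int_{Y_t}\alpha_\varepsilon\wedge\overline{\alpha_\varepsilon}\Bigr|
\leq\int_{Y_t}|\alpha_\varepsilon|^2_{\omega_\varepsilon}
   \frac{\omega_\varepsilon^N}{N!}
\leq M^{2k}\int_{Y_t}|\sigma_0|^2_\omega\,\frac{\omega_\varepsilon^N}{N!}.
\]
As $\varepsilon\to0$, the last integral tends to
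$\int_{Y_t}|\sigma_0|_\omega^2\,\psi^*\omega^N/N!=\|\sigma\|^2$.
\end{proof}

\begin{corollary}[birational form of the estimate]\label{cor:estimate}
Let $W\to V$ be a smooth projective morphism of relative dimension $N$, with
connected fibers, between smooth quasi-projective varieties. There is a
continuous function $\nu\colon TV\to[0,\infty)$ with the following property.

Let $Y\to S$ be as in Set-up~\ref{setup:Hodge}, let $\gamma\colon S\to V$ be a
morphism, and let $\psi\colon Y\dashrightarrow W_S:=W\times_VS$ be a rational
$S$-map that is dominant on each component of $Y$. Suppose that
$\sigma\in H^0(Y,\omega_{Y/S})$ satisfies $\sigma^m=\psi^*s$ for some $m\geq1$
and some $s\in H^0(W_S,\omega^m_{W_S/S})$. Then
\[
\|\theta^k_\xi\sigma\|\leq\nu(d\gamma(\xi))^k\,\|\sigma\|
\qquad\text{for all }\xi\in TS\text{ and }k\geq0 .
\]
\end{corollary}

\begin{proof}
Fix a K\"ahler form $\omega$ on $W$ and a $C^\infty$ splitting of the relative
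tangent sequence of $W\to V$. Applying $\bar\partial$ to the splitting gives
Kodaira--Spencer forms $\mu_\zeta$ that depend smoothly on $\zeta\in TV$. For
$\zeta\in T_vV$ put $\nu(\zeta)=c\sup_{W_v}|\mu_\zeta|_\omega$. This is continuous
because $W\to V$ is smooth and proper.

Both sides of the asserted inequality are continuous in $\xi$, so we may shrink
$S$. After resolving $\psi$ and shrinking $S$, we may assume that $\psi$ is a
morphism; neither side changes, by Set-up~\ref{setup:Hodge}. Now $\sigma$ is a
rational section of the invertible subsheaf
$\psi^*\omega_{W_S/S}\subseteq\omega_{Y/S}$, and its $m$-th power is a regular
section of $\psi^*\omega^m_{W_S/S}$. So $\sigma$ is a regular section of this
subsheaf, and Lemma~\ref{lem:fiber} applies.
\end{proof}

\section{Roots of pluricanonical forms over the field of definition}
\label{sect:root}

From now on $f\colon U\to V$ is as in Theorem~\ref{thm:sheaves} and $n$ is its
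relative dimension. A very general fiber of a family is isomorphic, as an
abstract scheme, to the geometric generic fiber. So one has a good minimal model
if and only if the other does.

\begin{theorem}[Kawamata {\cite[Thms.~1.1 and 7.2]{Kaw85}}]\label{thm:Kawamata}
Let $\phi\colon X\to S$ be a surjective morphism with connected fibers between
smooth projective varieties, whose geometric generic fiber has a good minimal
model.
\begin{enumerate}
\item\label{item:unique} There is exactly one closed field of definition of
$\phi$ that is minimal under inclusion.
\item\label{item:big} If $\Var(\phi)=\dim S$, then the line bundle
$\det\phi_*\omega^m_{X/S}$ (the reflexive determinant) is big for some $m\geq1$.
\end{enumerate}
\end{theorem}

\begin{set-up}\label{setup:Z}
Let $\Lambda\subseteq\overline{\bC(V)}$ be the minimal closed field of definition
of $f$. By uniqueness it is stable under the absolute Galois group of $\bC(V)$.
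So the minimal polynomial over $\bC(V)$ of any element of $\Lambda$ has
coefficients in $\Lambda\cap\bC(V)$. It follows that $\Lambda\cap\bC(V)$ has
algebraic closure $\Lambda$ and transcendence degree $p$. It is also
algebraically closed in $\bC(V)$.

Let $Z$ be a smooth projective model of $\Lambda\cap\bC(V)$ chosen as in
Lemma~\ref{lem:model}, let $g\colon B\dashrightarrow Z$ be the induced map, and let
\[
\Delta=\sum_P\Bigl(1-\frac1{a(P)}\Bigr)P
\]
be its orbifold divisor (Definition~\ref{def:base}). Fix an ample line bundle
$\sH$ on $Z$.
\end{set-up}

The next proposition contains all the information about $f$ that we will use.

\begin{proposition}\label{prop:root}
There are a dense Zariski open set $Z^\circ\subseteq Z\setminus\Supp\Delta$, a
family $h\colon Y\to Z^\circ$ as in Set-up~\ref{setup:Hodge}, and a nonzero map
$\sigma\colon\sH|_{Z^\circ}\to\sE^0$, with the following properties. Here $e$
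denotes a local generator of $\sH$ on $Z$.
\begin{enumerate}
\item\label{item:growth} Near a general point of any prime divisor $\{z_1=0\}$ of
$Z$, we have $\|\sigma(e)\|^2=O\bigl(\bigl|\log|z_1|\bigr|^N\bigr)$.
\item\label{item:bound} Let $V^\circ\subseteq V$ be the open set where $g$ is
defined and takes values in $Z^\circ$. There is a continuous function
$\nu\geq0$ on the whole of $TV$ such that
\[
\|\theta^k_{dg(\zeta)}\sigma(e)\|\leq\nu(\zeta)^k\,\|\sigma(e)\|
\qquad\text{for all }\zeta\in TV^\circ\text{ and }k\geq0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.}
Every $\Lambda$-variety is defined over a finite extension of $\bC(Z)$. Hence
there are surjective morphisms of smooth projective varieties
\[
X'\xrightarrow{\ f'\ }Z'\xrightarrow{\ \pi\ }Z,
\qquad\bC(Z)\subseteq\bC(Z')\subseteq\Lambda,
\]
such that $f'$ has connected fibers and the generic fibers of $f'$ and $f$ become
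birational over $\overline{\bC(V)}$. By semistable reduction in codimension one
(\cite{KKMS}, \cite[Sect.~6]{Vie83}), after enlarging $\bC(Z')$ we may assume the
following. Over a general point of any prime divisor $\{t=0\}$ of $Z'$, the map
$f'$ is given in local analytic coordinates by
\[
(x_0,\dots,x_n,y)\longmapsto(t,y)=(x_0\cdots x_i,\,y)
\qquad\text{for some }0\leq i\leq n.
\]

Minimality of $\Lambda$ gives $\Var(f')=\dim Z'$, and very general fibers of $f'$
are birational to fibers of $f$. By \ref{item:big}, the sheaf
$\sF=f'_*\omega^m_{X'/Z'}$ has big determinant for some $m$. Let
$Z'_0\subseteq Z'$ be the locus where $\sF$ is locally free; its complement has
codimension at least two. For a suitable $l\geq1$ and $r=l\cdot\rank\sF$, we get a
nonzero map
\[
s\colon\pi^*\sH^m\longrightarrow(\det\sF)^l\subseteq\sF^{\otimes r}
\qquad\text{on }Z'_0.
\]

Choose $Z^\circ\subseteq Z\setminus\Supp\Delta$ so that $\sH|_{Z^\circ}$ is
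trivial, $Z'^\circ:=\pi^{-1}(Z^\circ)$ lies in $Z'_0$ and is finite \'etale over
$Z^\circ$, and $f'$ is smooth over $Z'^\circ$. Let $W'\to Z'^\circ$ be the $r$-th
fiber power of $f'$, and put $N=rn$. By the K\"unneth formula, $s$ is a nonzero
section of the $m$-th power of $\omega_{W'/Z^\circ}\otimes\sH^{-1}$. Let $Y$ be a
projective resolution of the (possibly reducible) cyclic cover of $W'$ obtained by
taking an $m$-th root of $s$. Shrink $Z^\circ$ so that $h\colon Y\to Z^\circ$ is
smooth and $Y\to W'$ is generically finite of degree $m$ on all fibers. The
tautological root defines $\sigma$, and $\sigma(e)^m$ is the pullback of $s(e^m)$.

\smallskip\noindent
\emph{Proof of \ref{item:growth}.}
For $z\in Z^\circ$, a change of variables gives
\[
\|\sigma(e)\|^2(z)=m\sum_{z'\in\pi^{-1}(z)}\int_{(X'_{z'})^r}|s(e^m)|^{2/m}.
\]
The preimage of a general point of $\{z_1=0\}$ consists of finitely many general
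points of prime divisors $\{t=0\}$ of $Z'$. Near each of them, $\pi^*z_1$ is a
unit times a positive power of $t$, and $s(e^m)$ is a finite sum of tensors
$s_1\otimes\dots\otimes s_r$ of local sections of $\sF$. The $(2/m)$-th power of
the modulus of a finite sum is at most a constant times the sum of those of its
terms. By Fubini's theorem it is thus enough to show that
\[
\int_{X'_{z'}}|s_1|^{2/m}=O\bigl(\bigl|\log|t|\bigr|^n\bigr)
\]
for every local section $s_1$ of $\sF$. By properness we can check this on unit
polydiscs in the above coordinates. There $\omega_{X'/Z'}$ is generated by
\[
\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_i}{x_i}\wedge dx_{i+1}\wedge\dots\wedge dx_n,
\]
and $|t|\leq|x_1|,\dots,|x_i|\leq1$ on the fiber. So the integral is
$O(|\log|t||^i)$.

\smallskip\noindent
\emph{Proof of \ref{item:bound}.}
Let $W\to V$ be the $r$-th fiber power of $f$, and let $\nu$ be the function
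attached to it by Corollary~\ref{cor:estimate}. We may take $e$ to be an
algebraic generator of $\sH|_{Z^\circ}$.

The birational map between the generic fibers of $f'$ and $f$ is defined over a
finite extension of $\bC(V)$ containing $\bC(Z')$. Let $S$ be a smooth affine
model of this extension, small enough that we have a morphism
\[
(\gamma,\rho)\colon S\longrightarrow V^\circ\times_{Z^\circ}Z'^\circ
\]
with $\gamma$ \'etale. The pullback $W'_S$ of $W'$ by $\rho$ is birational over
$S$ to the pullback $W_S$ of $W$ by $\gamma$. Birational smooth projective
varieties have the same pluricanonical forms. So, after shrinking $S$, we may
regard $s(e^m)$ as a regular section of $\omega^m_{W_S/S}$. Apply
Corollary~\ref{cor:estimate} to
\[
Y\times_{Z'^\circ}S\longrightarrow W'_S\dashrightarrow W_S .
\]
For $(v,z')$ in the image of $S$ and $\zeta\in T_vV$, it gives the required
inequality for the restriction of $\sigma(e)$ to the open and closed subset
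$Y_{z'}$ of $Y_{g(v)}$.

Since $\bC(Z)$ is algebraically closed in $\bC(V)$, the finite \'etale cover
$V^\circ\times_{Z^\circ}Z'^\circ$ of $V^\circ$ is irreducible, and so $S$
dominates it. For general $v$, therefore, all the pairs $(v,z')$ with
$\pi(z')=g(v)$ lie in the image of $S$. Squaring and summing over $z'$ proves
\ref{item:bound} for general $v$, and continuity extends it to all
$v\in V^\circ$.
\end{proof}

\section{Bogomolov sheaves on base spaces of smooth families}\label{sect:main}

We keep Set-up~\ref{setup:Z} and the objects of Proposition~\ref{prop:root}. Let
$\tau\colon\widehat Z\to Z$ be a cover adapted to $\Delta$, and let $\sT$ be the
orbifold tangent bundle on $\widehat Z$ (Definition~\ref{def:tangent}). Over
$\tau^{-1}(Z^\circ)$ it equals $\tau^*TZ$.

\subsection{A plurisubharmonic function on the orbifold tangent bundle}
Let $k\geq0$ be the largest integer for which $\theta_\xi^k\sigma$ does not
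vanish identically on $TZ^\circ$. It exists because $\sigma\neq0$ and
$\sE^{N+1}=0$. For a local generator $e$ of $\sH$, define
\[
u_e(\xi)=\log\|\theta^k_\xi\sigma(e)\|,\qquad\xi\in\sT|_{\tau^{-1}(Z^\circ)}.
\]
The multilinear expression $\theta_{\xi_0}\cdots\theta_{\xi_k}\sigma$ is
symmetric and vanishes on the diagonal, so it is zero. Thus $\theta_\xi^k\sigma(e)$
is killed by the Higgs field, and $u_e$ is plurisubharmonic by \ref{item:psh}.

\begin{proposition}\label{prop:extend}
The function $u_e$ extends to a plurisubharmonic function on the total space of
$\sT$ over the whole domain of $\tau^*e$.
\end{proposition}

\begin{proof}
Plurisubharmonic functions on a manifold extend across analytic subsets of
codimension at least two \cite{GR56}. So it suffices to work over a small
neighborhood of a general point $z_0$ of a prime divisor
$P\subseteq Z\setminus Z^\circ$. Choose coordinates $z_1,\dots,z_p$ centered at
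$z_0$ in which both $P$ and $Z\setminus Z^\circ$ are given by $z_1=0$. Put
$a=a(P)$.

\begin{claim}\label{claim:bounded}
There is a constant $C$ such that $\|\theta_\xi^k\sigma(e)\|\leq C\|\sigma(e)\|$
for all $z\in Z^\circ$ near $z_0$ and all
$\xi=\sum\xi_i\,\partial/\partial z_i\in T_zZ$ with
\[
|\xi_1|\leq|z_1|^{1-1/a},\qquad|\xi_2|,\dots,|\xi_p|\leq1 .
\]
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:bounded}.}
Suppose that $a=\infty$. For a fixed small $\delta>0$, the map
$\lambda\mapsto z+\lambda\delta\xi$ sends the unit disc into $Z^\circ$. So
$\theta_\xi$ is bounded by \ref{item:Schwarz}.

Suppose that $a<\infty$. By definition, some prime divisor $Q$ of $V$ dominates
$P$ and has multiplicity $a$ in $g^*P$. As $z_0$ is general, it is the image of a
general point of $Q$. In suitable coordinates on $V$ centered at that point,
\[
g(x)=(x_1^a,x_2,\dots,x_p).
\]
Hence $dg(\partial/\partial x_1)=ax_1^{a-1}\,\partial/\partial z_1$, where
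$|x_1|^{a-1}=|z_1|^{1-1/a}$. Each $\xi$ in the claim is therefore of the form
$dg(\zeta)$, with $\zeta\in TV^\circ$ lying in a fixed compact subset of $TV$.
Since $\nu$ is bounded on that subset, \ref{item:bound} proves the claim. \qed

\smallskip
The vectors in the claim form the unit polydiscs for a local frame of $\sT$. Let
$w$ be a local coordinate defining $\tau^{-1}(P)$ at a point over $z_0$, so that
$\tau^*z_1$ is a unit times a power of $w$. By the claim, \ref{item:growth} and
homogeneity in $\xi$,
\[
u_e\leq\tfrac N2\log\bigl|\log|w|\bigr|+O(1)
\]
locally on the total space of $\sT$. For every $\varepsilon>0$, the function
$u_e+\varepsilon\log|w|$ thus tends to $-\infty$ as $w\to0$. Apply the maximum
principle to it on the punctured discs $0<|w|\leq\delta$, with the other
coordinates fixed, and let $\varepsilon\to0$. We find that $u_e$ is bounded above
by its maximum on $|w|=\delta$. So $u_e$ is locally bounded above along
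$\{w=0\}$, and it extends.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sheaves}}
Let $\bP\to\widehat Z$ be the bundle of lines in $\sT$, let $\sO(-1)$ be the
tautological subbundle, and write $\sH_\bP$ for the pullback of $\sH$ to $\bP$.
For nowhere vanishing holomorphic functions $\lambda$ and $\lambda'$, we have
\[
u_{\lambda e}(\lambda'\xi)=u_e(\xi)+\log|\lambda|+k\log|\lambda'|.
\]
This remains true for the extended functions, because plurisubharmonic functions
that agree almost everywhere are equal. So
$|\xi^{\otimes k}\otimes e|:=\exp u_e(\xi)$ defines a singular Hermitian metric
on $\sO(-k)\otimes\sH_\bP$. The logarithm of the norm of any local frame is
plurisubharmonic and not identically $-\infty$. The dual metric therefore has
semipositive curvature current, and
\[
\sO(k)\otimes\sH_\bP^{-1}\quad\text{is pseudo-effective.}
\]
Choose an integer $b>0$ such that $\sO(1)\otimes\sH_\bP^b$ is ample. Then
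\[
\sO(bk+1)=\bigl(\sO(k)\otimes\sH_\bP^{-1}\bigr)^b\otimes
\bigl(\sO(1)\otimes\sH_\bP^b\bigr)
\]
is big. By Kodaira's lemma, for some $l\geq1$ we have
\[
H^0\bigl(\widehat Z,\Sym^l\sT^\vee\otimes\tau^*\sH^{-1}\bigr)
=H^0\bigl(\bP,\sO(l)\otimes\sH_\bP^{-1}\bigr)\neq0 .
\]
By Theorem~\ref{thm:CP}, $K_Z+\Delta$ is big. Lemma~\ref{lem:Bogomolov} now gives
an invertible subsheaf $\sL\subseteq\Omega^p_B(\log D)$ with
$\kappa(\sL)\geq\dim Z=p$. \qed

\subsection{Proof of Theorem~\ref{thm:iso}}
If $\Var(f)>0$, then Theorem~\ref{thm:sheaves} provides a Bogomolov sheaf on
$(B,D)$, so $V$ is not special. \qed

\section{Appendix: orbifold bases}

We collect the standard facts from Campana's theory \cite{Cam04,Cam11} that were
used above, and include proofs of the two lemmas. Let $V=B\setminus D$ be as
before, and let $g\colon B\dashrightarrow Z$ be a dominant rational map to a
smooth projective variety of dimension $p\geq1$. It is defined at the generic
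point of every prime divisor of $B$.

\begin{definition}[orbifold base]\label{def:base}
For a prime divisor $P\subset Z$, set
\[
a(P)=\min\{\ord_Q(g^*P)\mid Q\text{ is a prime divisor of }V\text{ dominating }P\},
\]
with $\min\emptyset=\infty$ and $1/\infty=0$. The \emph{orbifold divisor} of $g$
is $\Delta=\sum_P(1-1/a(P))P$. The sum is finite, because $a(P)=1$ whenever $P$
meets the image of the open subset of $V$ on which $g$ is a smooth morphism.
\end{definition}

\begin{lemma}\label{lem:model}
After replacing $Z$ by a smooth projective birational model, the image of every
prime divisor of $B$ has codimension at most one, and $\Supp\Delta$ is snc.
\end{lemma}

\begin{proof}
By flattening \cite{RG71} and resolution, we may assume that the graph of $g$ is
flat over $Z$. This gives the first property, which is preserved by further
blowing up $Z$. Now take a log resolution of $(Z,\Supp\Delta)$. The new orbifold
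divisor is supported on the strict transform of $\Supp\Delta$ together with the
exceptional divisors.
\end{proof}

For the rest of the appendix, $Z$ is as in Lemma~\ref{lem:model}.

\begin{lemma}\label{lem:Bogomolov}
Let $\sL\subseteq\Omega^p_B(\log D)$ be the saturated subsheaf that is generically
equal to $g^*\omega_Z$. Then $\sL$ is invertible and
$\kappa(\sL)\geq\kappa(Z,K_Z+\Delta)$.
\end{lemma}

\begin{proof}
The sheaf $\sL$ is reflexive of rank one, hence invertible. Let $l>0$ be
divisible by all the finite $a(P)$. It suffices to show that the pullback of a
section of $l(K_Z+\Delta)$ is regular, as a section of $\sL^l$, at the generic
point of each prime divisor $Q\subset B$. This is clear if $Q$ dominates $Z$.
Otherwise $Q$ dominates a prime divisor $P=\{z_1=0\}$. At the generic point of
$P$, the sheaf $\sO_Z(l(K_Z+\Delta))$ is generated by
\[
z_1^{l/a(P)}\,\eta^l,\qquad\text{where }\
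\eta=\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_p .
\]
The form $g^*\eta$ has at most a logarithmic pole along $Q$. If $Q\subseteq D$,
it is a regular section of $\sL$ and we are done. If not, then
$\ord_Q(g^*z_1)\geq a(P)$, so $g^*z_1^{l/a(P)}$ vanishes to order at least $l$ and
cancels the pole of $g^*\eta^l$.
\end{proof}

\begin{definition}[orbifold tangent bundle, cf.\ {\cite[Sect.~5]{CP19}}]
\label{def:tangent}
An \emph{adapted cover} is a Kawamata cover $\tau\colon\widehat Z\to Z$ for the
finite multiplicities of $\Delta$. In particular, $\widehat Z$ is smooth and
projective, $\tau$ is finite and Galois, and $\tau$ ramifies to order $a(P)$ over
each component $P$ of $\Delta$ with $a(P)<\infty$. Such covers exist by Kawamata's
covering lemma. The \emph{orbifold tangent bundle} $\sT$ is the vector bundle on
$\widehat Z$ that equals $\tau^*TZ$ away from $\tau^{-1}(\Supp\Delta)$ and has
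the frame
\[
z_1^{1-1/a(P)}\,\tau^*\frac{\partial}{\partial z_1},\quad
\tau^*\frac{\partial}{\partial z_2},\ \dots,\ \tau^*\frac{\partial}{\partial z_p}
\]
over a general point of each prime divisor $P=\{z_1=0\}$. Its dual $\sT^\vee$ is
the orbifold cotangent bundle, denoted by $\tau^*\Omega^1(Z,\Delta)$ in the
notation of \cite{CP19}.
\end{definition}

\begin{theorem}[Campana--P\u{a}un {\cite[Thm.~7.11]{CP19}}]\label{thm:CP}
Let $\sH$ be an ample line bundle on $Z$. If
$H^0(\widehat Z,\Sym^l\sT^\vee\otimes\tau^*\sH^{-1})\neq0$ for some $l\geq1$, then
$K_Z+\Delta$ is big.
\end{theorem}

The product of the Galois conjugates of such a section is nonzero and invariant.
It embeds a power of $\sH$ in the sheaf of orbifold tensors on $Z$. The criterion
is stated in that form in \cite[Thm.~5.2]{Taj16}, which is the version used in
\cite{Taj20}.

\end{document}
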